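\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LL}{\mathbf L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\WW}{\mathcal W}
\newcommand{\Sy}{\mathcal S}
\newcommand{\EE}{\mathfrak E}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The energy defect in a non-isothermal phase-field system:\\ existence, removability, and a counterexample}
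\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Cahn--Hilliard/Allen--Cahn system coupled to the inverse temperature by a non-diagonal Onsager matrix. For a free energy with two regularising terms, Brunk and Fritz constructed global solutions whose energy balance contains a defect measure. We show that this measure cannot be removed. In two and three dimensions, with or without the regularising terms, there are a smooth, bounded, uniformly positive definite mobility and smooth data for which every generalised dissipative solution acquires a non-zero defect. On the positive side, we prove existence without the regularising terms and for all data of finite energy and entropy. We obtain solutions without defect for constant mobilities and square-integrable energy, and for state-dependent mobilities under a condition on the cross terms. We also prove weak--strong uniqueness with no pointwise bound on the weak solution.
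\end{abstract}

\section{Introduction}

Phase transitions release and absorb heat, and temperature gradients in turn move mass. Phase-field models that account for both effects in accordance with thermodynamics go back to Penrose and Fife \cite{PF} and to Alt and Pawlow \cite{AP}. When the heat flux is linear in the gradient of the inverse temperature $\theta$, the energy balance is a very fast diffusion equation; see \cite{DK,SSZ}. The natural estimates bound the energy density only in $L^1$, and cross-diffusion destroys the comparison principle. Related difficulties arise for energy-reaction-diffusion systems \cite{FHKM}.

We study the system of \cite{BHOYX,BF}, in which a conserved phase $\rho$, a non-conserved phase $\eta$, and $\theta$ interact through a full Onsager matrix $\LL(\rho,\eta,\theta)$. Its global existence theory is due to Brunk and Fritz \cite[Theorem~3.1]{BF}, and we know of no later improvement. Their theorem has two limitations, both of which they discuss. First, the thermal energy $\theta^{-1}$ is replaced by $\theta^{-1}-\eps_1\ln\theta+\eps_q\theta^{-q}$ with $\eps_1,\eps_q>0$ and $q\ge d$; the unmodified model is left open. Second, the energy balance holds only up to a non-negative measure $\lambda$. The criteria given there for $\lambda=0$ are hypotheses on the approximating sequence or on the solution. One would like to have $\lambda=0$ for every admissible mobility.

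Our main result, Theorem~\ref{thm:counter}, is that this is false for $d=2,3$, whatever the values of $\eps_1,\eps_q\ge0$ and $q>1$. We construct a smooth mobility and a smooth solution whose energy concentrates on a Cantor set in finite time, and we prove that no continuation is free of defect. Under the hypotheses of \cite{BF}, therefore, global weak solutions with the usual energy balance and the entropy inequality need not exist.

Theorem~\ref{thm:existence} is the positive counterpart. It extends \cite[Theorem~3.1]{BF} to all $\eps_1,\eps_q\ge0$, all $q>1$, and all data of finite energy and entropy. It also gives $\lambda=0$ under conditions on the coefficients and data alone. Theorem~\ref{thm:wsu} removes, for classical comparison solutions, the bounded-range hypothesis from the weak--strong uniqueness theorem of \cite{BF}. It is this result that turns one singular solution into a statement about all solutions.

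Several ideas are borrowed. The solution concept, the use of the availability, the compactness of $\theta$ through monotonicity, and the relative entropy follow \cite{BF}; see also \cite{AL,BHOYX,LRS,Hopf}. For constant mobilities we use an $H^{-1}$ structure in the spirit of \cite{DK}. Prescribing a singular solution and reading off state-dependent coefficients is a classical method for systems \cite{GM,Mooney}. Our nested oscillations resemble the laminates used to concentrate gradients in \cite{AFS}. That fast diffusion may fail to spread a singular measure was found in \cite{BrF}, and our local energy estimate is modelled on that of Herrero and Pierre \cite{HP}.

Section~\ref{sec:structure} fixes the model and the solution concept. Section~\ref{sec:existence} treats existence, Section~\ref{sec:wsu} weak--strong uniqueness, and Section~\ref{sec:counter} the counterexample.

\section{Thermodynamic structure and constitutive assumptions}\label{sec:structure}

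\subsection{Thermodynamic formulation}

Let $\Omega=(\R/2\pi\mathbb Z)^d$ with $1\le d\le3$. Write $z=(\rho,\eta)$, $\mu=(\mu_\rho,\mu_\eta)$, and $\gamma=\diag(\gamma_\rho,\gamma_\eta)>0$. The reduced bulk free energy is
\[
 \psi=\ln\theta-\eps_1\theta(\ln\theta-1)-\frac{\eps_q}{q-1}\theta^{1-q}-F_0(z)+\theta F_1(z).
\]
The internal energy and the total entropy are
\[
 e=\beta(\theta)+F_1(z),\qquad
 \mathscr S=\int_\Omega\Bigl(s(\theta)+F_0(z)-\tfrac12|\gamma^{1/2}\nabla z|^2\Bigr)\dx,
\]
where
\[
 \beta=\theta^{-1}-\eps_1\ln\theta+\eps_q\theta^{-q},\qquad
 s=1-\ln\theta-\eps_1\theta+\tfrac{q}{q-1}\eps_q\theta^{1-q}.
\]
Thus $s'=\theta\beta'$ and $\beta'\le-\theta^{-2}$. The system is
\begin{equation}\label{eq:system}
\begin{gathered}
 \dt\rho=\diver\JJ_\rho,\qquad \dt e=\diver\JJ_e,\qquad \dt\eta=-\mathcal R_\eta,\\
 \mu=-\gamma\Delta z+\theta DF_1(z)-DF_0(z),\\
 (\JJ_\rho,\JJ_e,\mathcal R_\eta)=\LL(z,\theta)Z,\qquad Z=(\nabla\mu_\rho,-\nabla\theta,\mu_\eta).
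\end{gathered}
\end{equation}
The blocks of $\LL$ are $\LL_{11},\LL_{12},\LL_{22}\in\R^{d\times d}$, $\LL_{13},\LL_{23}\in\R^d$, and $\LL_{33}\in\R$. We write $L^pX$ for $L^p(0,T;X)$ and $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$.

\subsection{Assumptions and availability}

\begin{assumption}[Mobility]\label{ass:L}
The matrix $\LL$ is symmetric and continuous on $\R^2\times(0,\infty)$, and $\lambda_0I\le\LL\le\lambda_1I$ for some $0<\lambda_0\le\lambda_1$.
\end{assumption}

\begin{assumption}[Free energy]\label{ass:F}
We have $q>1$ and $\eps_1,\eps_q\ge0$. The functions $F_0,F_1$ are non-negative polynomials of degree at most four, and $aF_1-F_0\ge c|z|^4-C$ for some $a,c,C>0$.
\end{assumption}

These are the assumptions of \cite{BF} without the requirements $\eps_1,\eps_q>0$ and $q\ge d$. Put $\nu=1/q$ if $\eps_q>0$, and $\nu=1$ otherwise, so that $\beta\asymp\theta^{-1/\nu}$ near $\theta=0$. For $\delta>0$ we say that $\LL$ satisfies $(\mathrm T_\delta)$ if there is $b\in C^1(\R)$, with $b$ and $b'$ bounded, such that
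\begin{equation}\tag{$\mathrm T_\delta$}
 |\LL_{12}-b(\rho)\LL_{11}|+|\LL_{23}-b(\rho)\LL_{13}|\le C\theta^\delta .
\end{equation}
For example, this holds for every $\delta$ if $\LL_{12}=0$ and $\LL_{23}=0$, or if $\LL$ is constant and isotropic.

The thermal availability relative to $\hat\theta>0$ is
\[
 h(\theta|\hat\theta)=\hat\theta\bigl(\beta(\theta)-\beta(\hat\theta)\bigr)-s(\theta)+s(\hat\theta)
 =\int_{\hat\theta}^\theta(y-\hat\theta)|\beta'(y)|\dd y\ge0 .
\]
It satisfies $1+h(\theta|a)\asymp1+\theta^{-1/\nu}+\ln^+\theta+\eps_1\theta$. We consider initial data with
\begin{equation}\label{eq:data}
 z_0\in H^1(\Omega)^2,\qquad\theta_0>0\ \text{a.e.},\qquad\beta(\theta_0),\,s(\theta_0)\in L^1(\Omega).
\end{equation}

\subsection{Generalised dissipative weak solutions}

\begin{definition}\label{def:sol}
A \emph{generalised dissipative weak solution}, or briefly a \emph{solution}, consists of $z\in L^\infty H^1$, $\mu_\rho,\theta\in L^2H^1$, $\mu_\eta\in L^2L^2$, and $\lambda\in L^\infty_{\rm w*}(0,T;\mathcal M_+(\Omega))$ with the following properties. We have $\theta>0$ a.e.\ and $h(\theta|a)\in L^\infty L^1$. The system \eqref{eq:system} holds weakly, with $e$ replaced by $\EE_t=e(t)\dx+\lambda_t$ and with initial values $z_0$ and $e(z_0,\theta_0)$. For almost every $t$,
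\begin{equation}\label{eq:entropy}
 \mathscr S(z(t),\theta(t))\ge\mathscr S(z_0,\theta_0)+\int_0^t\!\!\int_\Omega Z\cdot\LL Z .
\end{equation}
The solution is \emph{defect-free} if $\lambda=0$.
\end{definition}

For $\eps_1,\eps_q>0$ this is the definition in \cite{BF}. Since the fluxes lie in $L^2L^2$, we may take $z\in C([0,T];L^2)$ and $t\mapsto\EE_t$ weak-star continuous. Both $\int\rho\dx$ and $\EE_t(\Omega)$ are conserved. The equation for $\mu$ gives $\Delta z\in L^2L^{3/2}$, and hence
\begin{equation}\label{eq:L3}
 \nabla z\in L^2L^3 .
\end{equation}

\section{Existence of solutions with and without defect}\label{sec:existence}

\begin{theorem}[Existence]\label{thm:existence}
Let Assumptions~\ref{ass:L} and~\ref{ass:F} and \eqref{eq:data} hold. For every $T>0$ there is a solution on $(0,T)$. There is a defect-free solution in each of the following cases:
\begin{enumerate}
\item[(i)] $\LL$ satisfies $(\mathrm T_{1/2})$;
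\item[(ii)] $\LL$ is constant, $\beta(\theta_0)\in L^2$, $z_0\in L^8$, and either $d\le2$ or $D^2F_1$ is bounded below;
\item[(iii)] $d=1$, $\eps_q>0$, and $q\ge2$.
\end{enumerate}
\end{theorem}

In (ii) there is no restriction on the off-diagonal blocks. The condition on $D^2F_1$ holds for the concrete potentials discussed in \cite{BF}.

\paragraph{Proof strategy.}
\begin{enumerate}
\item Subsection~\ref{sec:approx} modifies $\beta$ near zero in two ways and sets up a Galerkin scheme.
\item Subsection~\ref{sec:compact} gives one compactness lemma for all limit passages.
\item Subsection~\ref{sec:renorm} estimates the energy at high temperatures.
\item Subsection~\ref{sec:nodefect} treats the three defect-free cases.
\end{enumerate}

\subsection{Approximation and uniform estimates}\label{sec:approx}

For large $k\in\mathbb N$ let $\beta_k=\beta$ on $[1/k,\infty)$. In \emph{type A} we continue $\beta_k$ affinely to a $C^1$ function on $\R$, and allow $\theta$ to have either sign. In \emph{type B} we set $\beta_k=\beta+((\theta^{-1}-k)^+)^4$ on $(0,\infty)$. Let $s_k'=\theta\beta_k'$ with $s_k=s$ on $[1/k,\infty)$, define $h_k=h_k(\theta|a)$ accordingly, and put $\LL_k=\LL(z,\max\{\theta,1/k\})$. Uniformly in $k$, for $R\ge1$ and $\delta>0$,
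\begin{equation}\label{eq:betak}
\begin{gathered}
 |\beta_k|+\ln(1+|\theta|)+\eps_1|\theta|\le C(1+h_k),\qquad \beta_k^-\le\eps_1\ln(1+|\theta|),\\
 \beta_k'\le-R^{-2}\ \text{ for }\theta\le R,\qquad s_k\le\delta\beta_k+C_\delta .
\end{gathered}
\end{equation}
The first bound follows from $h_k'=(a-\theta)\beta_k'$. The last holds because $s_k-\delta\beta_k$ is maximal at $\theta=\delta$.

Let $z_{0,k}$ and $\theta_{0,k}$ be Fej\'er means of $z_0$ and of $\min\{k,\max\{\theta_0,1/k\}\}$. If their order is high enough, then $z_{0,k}\to z_0$ in $H^1$, while $\beta_k(\theta_{0,k})\to\beta(\theta_0)$ and $s_k(\theta_{0,k})\to s(\theta_0)$ in $L^1$. In case (ii) the initial energies may also be taken bounded in $L^2$.

Let $\Pi_n$ be the orthogonal projection onto the space $V_n$ of trigonometric polynomials of degree at most $n$, where $n$ is so large that $V_n$ contains the data. We seek $z,\theta,\mu$ with components in $V_n$ that solve the projection of \eqref{eq:system}, with $\beta_k,\LL_k$ in place of $\beta,\LL$. The map $\xi\mapsto\Pi_n(\beta_k'(\theta)\xi)$ is negative definite on $V_n$, so Peano's theorem gives a local solution. Testing with $1$ and with $(-\mu_\rho,\theta,-\mu_\eta)$ gives energy conservation and equality in \eqref{eq:entropy}. The quantity $a\int e\dx-\mathscr S$ then yields
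\begin{equation}\label{eq:apriori}
 \sup_t\Bigl(\norm{z}_{H^1}^2+\int_\Omega h_k\dx\Bigr)+\norm{Z}_{L^2L^2}^2\le C .
\end{equation}

A non-zero trigonometric polynomial vanishes only on a null set. Hence, by Fatou's lemma, the bound on $\int\ln(1+|\theta|)\dx$ confines $\theta$ to a bounded subset of $V_n$. In type B, the resulting Lipschitz bound and $\int\theta^{-4}\dx\le C_k$ keep $\theta$ away from zero, because $4>d$. The Galerkin solutions are therefore global.

By \eqref{eq:betak} and \eqref{eq:apriori}, there is a fixed $R$ such that $|\theta(t)|\le R$ on at least half of $\Omega$. Poincar\'e's inequality then bounds $\theta$ in $L^2H^1$. Since $|\int\mu_\rho\dx|\le C(1+\norm\theta_2)$, the same holds for $\mu_\rho$. These bounds apply equally to defect-free solutions of the type A problem.

\subsection{Compactness and passage to the limit}\label{sec:compact}

\begin{lemma}[Compactness]\label{lem:compact}
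For fixed $k$, a subsequence of the type A Galerkin solutions converges to a defect-free solution of the type A problem.

As $k\to\infty$, a subsequence of these solutions converges to a solution in the sense of Definition~\ref{def:sol}. So does a subsequence of type B Galerkin solutions with $k,n\to\infty$. In both cases $\lambda=0$ if the functions $\beta_k(\theta)$ are uniformly integrable on $(0,T)\times\Omega$.
\end{lemma}

\begin{proof}
We index the sequence by $j$. Since $\dt z^j$ is bounded in $L^2H^{-1}$, the sequence $z^j$ is precompact in $C([0,T];L^p)$ for $p<6$ by \cite{Simon}. Thus $F_1(z^j)$ is precompact in $C([0,T];L^{6/5})$.

Let $\delta_\tau$ denote the increment over a time $\tau$. Integrate the energy equation over $(t,t+\tau)$ and test with $\delta_\tau\theta^j(t)$. This is allowed in the Galerkin scheme, and also in the type A problem, where $e\in L^2L^{6/5}$. We obtain
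\[
 \int_0^{T-\tau}\!\!\int_\Omega|\delta_\tau\beta_k(\theta^j)|\,|\delta_\tau\theta^j|
 \le C\tau+C\norm{\delta_\tau F_1(z^j)}_{L^2(0,T-\tau;L^{6/5})},
\]
which tends to zero with $\tau$, uniformly in $j$. The integrand dominates $R^{-2}|\delta_\tau\min\{\theta^j,R\}|^2$. Hence $\min\{\theta^j,R\}$ is precompact in $L^2L^2$ for every $R\ge1$. Along a subsequence, $\theta^j\to\theta$ a.e., and $\theta^j$, $\mu^j$, $Z^j$ converge weakly.

If $k\to\infty$, then $\beta_k(\theta^j)\to\infty$ wherever $\theta\le0$, so $\theta>0$ a.e.\ by Fatou's lemma. In all cases $\beta_k(\theta^j)$ converges a.e., is bounded in $L^\infty L^1$, and has uniformly integrable negative part. Its weak-star limit therefore exceeds its pointwise limit by some $\lambda\in L^\infty_{\rm w*}(0,T;\mathcal M_+)$. By Vitali's theorem, $\lambda=0$ under uniform integrability. For fixed $k$ in type A this is automatic, since $|\beta_k|\le C_k(1+|\theta|)$.

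The mobilities converge boundedly a.e., so all equations pass to the limit and the dissipation is lower semicontinuous. For a.e.\ $t$, apply Fatou's lemma to $\delta\beta_k-s_k+C_\delta\ge0$. It shows that $\limsup\int s_k(\theta^j(t))\dx$ exceeds the integral of the pointwise limit by at most $C\delta$. Letting $\delta\to0$ and using $z^j(t)\rightharpoonup z(t)$ in $H^1$, we obtain \eqref{eq:entropy}.
\end{proof}

\subsection{A renormalised energy estimate}\label{sec:renorm}

Let $b$ be as in $(\mathrm T_{1/2})$. Choose a primitive $B$ of $b$ such that $F:=F_1(z)-B(\rho)\ge c(1+|z|^4)$, and put
\[
 v=e-B(\rho)=\beta(\theta)+F .
\]
For $M\ge1$ let $\Psi_M$ be the convex function that vanishes on $(-\infty,M]$ and satisfies $\Psi_M'(v)=(1-(M/v)^\nu)^2$ for $v>M$. Then $\Psi_M(v)\le(v-M)^+$, and $\Psi_M(v)\ge cv$ for $v\ge4M$.

\begin{lemma}[Energy at high temperatures]\label{lem:renorm}
Consider a solution such that, on $(t_1,t_2)\times\Omega$, we have $\lambda=0$ and the inequality $(\mathrm T_{1/2})$ holds a.e.\ along the solution. Let $\varphi\in C^\infty(\Omega;[0,1])$. Suppose that $\EE_{t_1}$ has a density near $\supp\varphi$, and use it to define $v(t_1)$ there. Then, for all large $M$ and a.e.\ $t\in(t_1,t_2)$,
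\begin{align*}
 \int_\Omega\varphi^2\Psi_M(v(t))\dx\le{}&\int_\Omega\varphi^2\Psi_M(v(t_1))\dx
 +C\int_{t_1}^{t_2}\!\!\int_{\{v>M\}}\varphi^2\Bigl(\frac Mv\Bigr)^\nu|Z|^2\\
 &+C\bigl(M^{-1/10}+M^{-\nu}\norm{\nabla\varphi}_2^2+M^{-3/4}\norm{\nabla\varphi}_\infty\bigr),
\end{align*}
with $C$ independent of $M$ and $\varphi$. If $\LL$ satisfies $(\mathrm T_{1/2})$, the estimate with $\varphi=1$ also holds for the type A solutions, uniformly in $k$.
\end{lemma}

\begin{proof}
Set $H=\JJ_e-b(\rho)\JJ_\rho$. The chain rule for $\rho$ gives
\[
 \dt v=\diver H+b'(\rho)\nabla\rho\cdot\JJ_\rho .
\]
Moreover $H=-\mathbf K\nabla\theta+H'$, where
\begin{align*}
 \mathbf K&=\LL_{22}-b(\LL_{12}+\LL_{12}^\top)+b^2\LL_{11}\ge\lambda_0I,\\
 H'&=(\LL_{12}^\top-b\LL_{11})(\nabla\mu_\rho-b\nabla\theta)+(\LL_{23}-b\LL_{13})\mu_\eta,
 \qquad|H'|^2\le C\theta|Z|^2 .
\end{align*}
Write $\Psi=\Psi_M$. On $\{v>M\}$ we have $\beta(\theta)\le v$ and $F\le v+\beta^-$, so
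\begin{equation}\label{eq:psi}
 \Psi''=\frac{2\nu}v\Bigl(\frac Mv\Bigr)^\nu\sqrt{\Psi'},\quad
 |\beta'|\le Cv^{1+\nu},\quad\theta|\beta'|\le Cv,\quad
 \Psi''|\nabla F|\le C(1+\beta^-)|\nabla z| .
\end{equation}
Since $\beta^-\le\eps_1\ln^+\theta\in L^\infty L^{15}$, \eqref{eq:L3} gives $(1+\beta^-)\nabla z\in L^2L^{5/2}$. In particular, $\Psi'(v)$ is bounded and lies in $L^2H^1$.

Extend $v$ by $v(t_1)$ to earlier times. Test the equation for $v(t)-v(t-\tau)$ with $\varphi^2\Psi'(v(t))$, use convexity, integrate in $t$, divide by $\tau$, and let $\tau\to0$, as in \cite{AL}. The increment of $\int\varphi^2\Psi(v)\dx$ is then at most the space--time integral of
\[
 \varphi^2\Psi''|\beta'|\,H\cdot\nabla\theta
 +\varphi^2\bigl(\Psi'b'\nabla\rho\cdot\JJ_\rho-\Psi''\nabla F\cdot H\bigr)
 -2\Psi'\varphi\nabla\varphi\cdot H .
\]
All terms vanish outside $\{v>M\}$. By \eqref{eq:psi}, the first is at most
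\[
 -\tfrac12\lambda_0\varphi^2\Psi''|\beta'||\nabla\theta|^2+C\varphi^2(M/v)^\nu|Z|^2 .
\]
The second is at most $C(1+\beta^-)|\nabla z||Z|$. As $|\{v(t)>M\}|\le C/M$, its integral is at most $CM^{-1/10}$.

For the third term we split $\{v>M\}$. The part where $F\ge v/2$ has measure at most $CM^{-3/2}$ and contributes $CM^{-3/4}\norm{\nabla\varphi}_\infty$. On the rest $\beta(\theta)\ge v/2$, so $\theta\le Cv^{-\nu}$ and $\Psi''|\beta'|\ge cM^\nu(\Psi')^2$. There Young's inequality bounds the term by
\[
 \tfrac12\lambda_0\varphi^2\Psi''|\beta'||\nabla\theta|^2+\varphi^2(M/v)^\nu|Z|^2+CM^{-\nu}|\nabla\varphi|^2 .
\]
This proves the estimate. In type A, the bound on $H'$ and \eqref{eq:psi} hold with $\max\{\theta,1/k\}$ in place of $\theta$, and for $\varphi=1$ the third term is absent.
\end{proof}

\subsection{Vanishing defect measure}\label{sec:nodefect}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
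Existence follows from Lemma~\ref{lem:compact}.

(i) Apply Lemma~\ref{lem:renorm} to the type A solutions with $\varphi=1$ and $M=2^i$, and average over $m<i\le2m$. Since $\sum_{2^i<v}(2^i/v)^\nu\le C$,
\[
 \int_\Omega\Psi_{4^m}(v(t))\dx\le\int_\Omega(v(0)-2^m)^+\dx+\frac Cm .
\]
The initial values converge in $L^1$, so the right-hand side tends to zero as $m\to\infty$, uniformly in $k$. Thus $\beta_k(\theta)^+\le v^+$ is uniformly integrable, and $\lambda=0$.

(ii) We use the type B Galerkin solutions. With $U=(\rho,\Pi_ne,\eta)$ and $y=(-\mu_\rho,\theta,-\mu_\eta)$ the scheme reads $\dt U=\mathcal Ky$, where $\mathcal K=\mathcal B^*\LL\mathcal B$ and $\mathcal By=(\nabla y_1,\nabla y_2,y_3)$. The symbol of $\mathcal K$ is Hermitian and comparable to $\diag(|\xi|^2,|\xi|^2,1)$. Hence $\mathcal N=\sum_i(\mathcal K^{-1}\partial_iU,\partial_iU)$ is bounded initially and controls the squared $L^2$ norm of $\Pi_ne$ minus its mean. The two terms containing $\nabla\theta\cdot\nabla F_1(z)$ cancel in $(\nabla y,\nabla U)$, so
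\[
 \tfrac12\mathcal N'=(\nabla y,\nabla U)
 =\int_\Omega\Bigl(\beta_k'|\nabla\theta|^2-|\gamma^{1/2}\Delta z|^2
 -\sum_i(\theta D^2F_1-D^2F_0)\partial_iz\cdot\partial_iz\Bigr)\dx .
\]
Since $\theta>0$, we have $\theta D^2F_1-D^2F_0\ge-gI$ with $g$ bounded in $L^2L^3$. Indeed, take $g=C(1+\theta)(1+|z|^2)$ if $d\le2$, and $g=C(1+\theta+|z|^2)$ otherwise. From $\norm{\nabla z}_3^2\le C(1+\norm{\Delta z}_2)$ we get $\mathcal N'\le C(1+\norm g_3^2)$.

So $\Pi_ne^j$ is bounded in $L^\infty L^2\cap H^1H^{-1}$ and converges to $\EE$ strongly in $L^2H^{-1}$. In particular $\lambda$ is a function, and
\[
 \iint\theta^je^j=\iint\theta^j\,\Pi_ne^j\longrightarrow\iint\theta(e+\lambda).
\]
On the other hand, $\theta^j\beta_k(\theta^j)$ is uniformly integrable: its integral over $\{\theta^j<\delta\}$ is $O(\delta)$, and elsewhere it is bounded by $C_\delta(1+(\theta^j)^{3/2})$. Together with the strong convergence of $F_1(z^j)$, this gives $\iint\theta^je^j\to\iint\theta e$. Hence $\iint\theta\lambda=0$, and $\lambda=0$.

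(iii) We again use type B. At times when $\norm{\partial_x\theta^j}_2\le R$, we have $\theta^j(x)\le\min\theta^j+R|x-x_0|^{1/2}$, where $x_0$ is a minimum point. The bound $\int(\theta^j)^{-2}\dx\le C$ then gives $\min\theta^j\ge c(R)>0$. The remaining times have measure at most $CR^{-2}$, and $\beta_k(\theta^j)$ is bounded in $L^\infty L^1$. Uniform integrability follows.
\end{proof}

\section{Weak--strong uniqueness}\label{sec:wsu}

\begin{theorem}[Weak--strong uniqueness]\label{thm:wsu}
Let Assumptions~\ref{ass:L} and~\ref{ass:F} hold, with $\LL$ locally Lipschitz. Let $\hat z,\hat\mu,\hat\theta\in C^2([0,T]\times\Omega)$, with $\hat\theta>0$, solve \eqref{eq:system}. Then every solution with the same initial data coincides with it and is defect-free.
\end{theorem}

\begin{proof}
Write $\delta z=z-\hat z$, and similarly for the other variables. Denote Taylor remainders by $f[z|\hat z]=f(z)-f(\hat z)-Df(\hat z)\delta z$. Constants may depend on $\hat z,\hat\mu,\hat\theta$ and on the norms in Definition~\ref{def:sol}. The relative entropy is
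\begin{align*}
 \mathcal H&=\hat{\mathscr S}-\mathscr S+\langle\EE-\hat e,\hat\theta\rangle-(\hat\mu,\delta z)\\
 &=\langle\lambda,\hat\theta\rangle+\int_\Omega\Bigl(h(\theta|\hat\theta)+\hat\theta F_1[z|\hat z]-F_0[z|\hat z]+\tfrac12|\gamma^{1/2}\nabla\delta z|^2\Bigr)\dx .
\end{align*}
Use \eqref{eq:entropy} and the entropy equality for the classical solution, and test both sets of balance laws with $(-\hat\mu_\rho,\hat\theta,-\hat\mu_\eta)$. Then add the identity $(\delta\theta,\dt\hat e)-(\delta\mu,\dt\hat z)=(\delta Z,\hat\LL\hat Z)$. For a.e.\ $t$ this gives
\[
 \mathcal H(t)+\int_0^t(\delta Z,\LL Z-\hat\LL\hat Z)\le\int_0^t\mathcal R,
\]
where
\begin{align*}
 \mathcal R={}&\langle\EE-\hat e,\dt\hat\theta\rangle-(\dt\hat\mu,\delta z)-(\delta\theta,\dt\hat e)+(\delta\mu,\dt\hat z)\\
 ={}&\langle\lambda,\dt\hat\theta\rangle+\int_\Omega\dt\hat\theta\bigl(\beta[\theta|\hat\theta]+F_1[z|\hat z]\bigr)\dx\\
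 &+\int_\Omega\dt\hat z\cdot\Bigl(\delta\theta\bigl(DF_1(z)-DF_1(\hat z)\bigr)+\hat\theta\,DF_1[z|\hat z]-DF_0[z|\hat z]\Bigr)\dx .
\end{align*}

Two estimates replace pointwise bounds on the weak solution. Let $\epsilon>0$. First, all remainders of $F_i$ and $DF_i$ are bounded by $C(1+|z|^2)|\delta z|^2$, and
\begin{equation}\label{eq:int1}
 \int_\Omega(1+|z|^2)|\delta z|^2\dx\le C\norm{\delta z}_3^2\le\epsilon\norm{\nabla\delta z}_2^2+C_\epsilon\norm{\delta z}_2^2 .
\end{equation}
Second,
\begin{equation}\label{eq:int2}
 \norm{\delta\theta}_2^2\le\epsilon\norm{\nabla\delta\theta}_2^2+C_\epsilon\int_\Omega h(\theta|\hat\theta)\dx .
\end{equation}
To see this, note that $w=(\delta\theta-R)^+$ vanishes outside a set of measure $C/\ln R$. Hence $\norm w_2^2\le C(\ln R)^{-2/3}\norm w_{H^1}^2$. Also $|\min\{\delta\theta,R\}|^2\le C_Rh(\theta|\hat\theta)$, and \eqref{eq:int2} follows for large $R$.

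By \eqref{eq:int1}, for large $A$ the functional $\mathcal H_A=\mathcal H+A\norm{\delta z}_2^2$ controls
\[
 \lambda_t(\Omega)+\int_\Omega h(\theta|\hat\theta)\dx+\norm{\delta z}_{H^1}^2 .
\]
Distinguishing whether $\theta<\frac12\min\hat\theta$, we find $|\beta[\theta|\hat\theta]|\le C(h(\theta|\hat\theta)+|\delta\theta|^2)$. The mixed term in $\mathcal R$ is at most $C\norm{\delta\theta}_2\norm{1+|z|^2}_3\norm{\delta z}_6$. Since $\LL$ is bounded, and Lipschitz near the range of $(\hat z,\hat\theta)$, we have $|\LL-\hat\LL|\le C(|\delta z|+|\delta\theta|)$ everywhere. Finally,
\[
 \frac{\mathrm d}{\mathrm dt}\norm{\delta z}_2^2\le C\norm{\delta z}_{H^1}\norm{\LL Z-\hat\LL\hat Z}_2 .
\]
Combining these bounds gives
\[
 \mathcal H_A(t)+\frac{\lambda_0}2\int_0^t\norm{\delta Z}_2^2\le C\int_0^t\bigl(\mathcal H_A+\norm{\delta\theta}_2^2\bigr).
\]
By \eqref{eq:int2} and Gronwall's lemma, $\mathcal H_A=0$.
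\end{proof}

\section{Non-existence of defect-free solutions}\label{sec:counter}

\begin{theorem}[The defect cannot be removed]\label{thm:counter}
Let $d\in\{2,3\}$, $q>1$, and $\eps_1,\eps_q\ge0$. Take $\gamma_\rho=\gamma_\eta=1$ and
\[
 F_1=\rho^4+\eta^4,\qquad F_0=\tfrac12(1+\eta)^2 .
\]
There exist a mobility $\LL\in C^\infty(\R^2\times(0,\infty))$ satisfying Assumption~\ref{ass:L}, smooth initial data with $\min\theta_0>0$, and $T_*>0$ such that every solution on $(0,T)$, $T>T_*$, satisfies
\[
 \int_{T_*}^{t}\lambda_{t'}(\Omega)\dd t'>0\qquad\text{for all }t\in(T_*,T].
\]
Moreover, $\LL$ satisfies $(\mathrm T_\delta)$ for some $\delta>0$.
\end{theorem}

These potentials satisfy Assumption~\ref{ass:F}, so solutions exist. The last assertion shows that the exponent $1/2$ in Theorem~\ref{thm:existence}(i) cannot be replaced by an arbitrary positive number.

\paragraph{Proof strategy.}
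All constructed functions depend only on $(t,x_1,x_2)$. ``Even'' means even in $x_2$, and the \emph{axis} is $\{x_2=0\}$.
\begin{enumerate}
\item Subsections~\ref{sec:cells} and~\ref{sec:phase} make $\nabla\mu_\rho$ very large near a thin Cantor set $K$ on the axis, using a mobility of bounded contrast. The mechanism is the failure of the maximum principle for fourth-order equations.
\item Subsections~\ref{sec:temp} and~\ref{sec:flux} use this force and a small cross-coupling to move one unit of energy onto $K$ in finite time.
\item The phase $\eta$ serves as a clock. Subsection~\ref{sec:mobility} shows that the state determines $(t,x_1,|x_2|)$, so that the coefficients are functions of the state.
\item After the concentration time, the clock keeps every solution in a region where $(\mathrm T_{1/2})$ holds. In Subsection~\ref{sec:persist}, Lemma~\ref{lem:renorm} then prevents the energy from leaving $K$ instantly.
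\end{enumerate}

\subsection{Amplifying cells}\label{sec:cells}

For a smooth function $W$ on $\R\times\R^2$ set
\[
 P=1-\partial_1^2\Delta W,\qquad Q=1+\dt W+\partial_2^2\Delta W .
\]
Then $w=\partial_1W$ and $m=x_1-\Delta w$ satisfy $\partial_1m=P$ and $\dt w=\partial_1Q+\partial_2^2m$. If $Q=\sigma P$, this is a linear Cahn--Hilliard equation with mobility $\diag(\sigma,1)$.

\begin{definition}
A \emph{$\tau$-cell} is an even $W\in C_c^\infty((0,\tau)\times(-1,1)^2)$ such that $PQ>0$ where $P\neq0$, and $P=Q$ near $\{P=0\}$. A \emph{box of size $l$} is a set $(t_1,t_1+\tau l^4)\times(\mathbf c+(-l,l)^2)$ with centre $\mathbf c$ on the axis. A \emph{core of amplitude} $A\ne0$ is a box in $(0,\tau)\times(-1,1)^2$ on which $P=Q=A$ and on which $W$ is a multiple of $t$ plus a polynomial in $x$ of degree at most four.
\end{definition}

For a cell, $Q=\sigma P$ with $\sigma$ smooth and between two positive constants, and $|P|\ge c>0$ where $\sigma\ne1$. The \emph{copy} of a cell $W'$ in a box, with amplitude $A$, is
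\[
 Al^4\,W'\bigl((t-t_1)/l^4,(x-\mathbf c)/l\bigr).
\]
To \emph{insert} $W'$ into a core of $W$ is to add its copy with the amplitude of that core. The result is a cell, and on the core $(P,Q)$ equals $A(P',Q')$, rescaled.

Fix an even $\phi_0\in C_c^\infty(\R;[0,1])$ that equals $1$ on $[-1,1]$. Let $g''''=\phi_0$, with $g(y)=y^4/24$ on $[-1,1]$. Then
\begin{equation}\label{eq:g}
 |g^{(j)}(y)|\le C(1+|y|)^{3-j},\qquad0\le j\le3 .
\end{equation}
The letter $\chi$ denotes smooth even cut-off functions with values in $[0,1]$.

\begin{lemma}[Sign reversal]\label{lem:sign}
There is a $1$-cell with $P<0$ at some point of the axis.
\end{lemma}

\begin{proof}
The function $y=\exp(-t\partial_1^4)\phi_0$ satisfies $\frac{\mathrm d}{\mathrm dt}\int x_1^4y\dd x_1=-24\int\phi_0\dd x_1$. Hence it is negative somewhere at some time $t_1>0$. Choose $M>0$ with $1+My<0$ at that point.

Let $V_0=-Mg(x_1)\chi(x/R)$, where $\chi=1$ near $0$, and let $V(t)=\exp(-t\Delta^2)V_0$. Put $P_V=1-\partial_1^2\Delta V$ and $Q_V=1+\partial_2^2\Delta V$. By \eqref{eq:g},
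\[
 P_V(0)=1+M\phi_0(x_1)\chi(x/R)+O(M/R),\qquad Q_V(0)=1+O(M/R).
\]
As $R\to\infty$, $P_V(t_1)\to1+My(t_1)$ pointwise, because the biharmonic heat kernel is integrable. Fix $R$ such that $P_V(0),Q_V(0)\ge3/4$ and $P_V(t_1)$ is negative somewhere on the axis. Both $P_V$ and $Q_V$ tend uniformly to $1$ as $t\to\infty$. So there are $0<t'<t_1<t''$ with $P_V,Q_V\ge1/2$ at all times outside $(t',t'')$.

Let $\varpi:\R\to[0,\infty)$ be smooth, with $\varpi'$ compactly supported and $0\le\varpi'\le1$, and let it pass through $[t',t'']$ with unit speed. For the function $V(\varpi(t),x)$ we have
\[
 P=P_V,\qquad Q=\varpi'P_V+(1-\varpi')Q_V .
\]
Multiply this function by a slowly varying cut-off in $t$ that equals $1$ on $\supp\varpi'$. Then cut it off at large $|x|$, where $V$ is small with all derivatives. At every point, either $P=Q$ or $P,Q\ge1/4$. A translation and a parabolic rescaling give a $1$-cell.
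\end{proof}

The \emph{gain} of a $1$-cell is
\[
 \Gamma(W)=\frac12\int_0^1\!\!\int_{-1}^1|P(t,x_1,0)|\dd x_1\dd t .
\]
Since $\int_{-1}^1P\dd x_1=2$, the cell of Lemma~\ref{lem:sign} has $\Gamma>1$.

\begin{lemma}[Creation of cores]\label{lem:cores}
Let $W$ be a $1$-cell and $\epsilon>0$. For all small $l$ there is a $1$-cell with disjoint cores of size $l$, centred in $2(1+\epsilon)l\,\mathbb Z\times\{0\}$, whose amplitudes satisfy $|A_i|\le\sup|P|$ and
\[
 \sum_i|A_i|l^5\ge(1+\epsilon)^{-6}\,\Gamma(W).
\]
Consequently, there are $1$-cells of arbitrarily large gain.
\end{lemma}

\begin{proof}
In $(0,1)\times(-1,1)$ choose a finite union $E$ of closed rectangles on which $P|_{x_2=0}\ne0$, with $\int_E|P|>2\Gamma(W)/(1+\epsilon)$.

We first arrange $Q=P$ on $E$. Let $\zeta(t,x_1)$ be a cut-off that equals $1$ on $E$ and has compact support in the part of this rectangle where $P\ne0$. Let $g_R=\chi(\cdot/R)g$ with $\chi=1$ near $0$, so that $g_R''''=\phi_0+O(1/R)$. Add to $W$ the function
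\[
 \varsigma^4\,\zeta\,(P-Q)|_{x_2=0}\;g_R(x_2/\varsigma).
\]
On the axis, $P$ is unchanged and $Q$ becomes $Q+\zeta(P-Q)$. On the support of the added term, the new pair is $(P,Q+\zeta g_R''''(P-Q))+O_R(\varsigma)$. There $P$ and $Q$ have the same sign and are bounded away from zero. So we still have a cell if $R$ is large and then $\varsigma$ is small.

Now tile the $(t,x_1)$-plane by the traces of boxes of size $(1+\epsilon)l$, and consider the boxes whose trace lies in $E$. In each, let $\mathcal TW$ be the Taylor polynomial at the midpoint consisting of the linear term in $t$ and the terms of degree at most four in $x$. Add $\chi(\mathcal TW-W)$, where $\chi$ is a rescaled cut-off supported in the box and equal to $1$ on the concentric box of size $l$. This changes $P$ and $Q$ by $O(l)$. The inner box becomes a core whose amplitude is the value of $P$ at the midpoint. The inequality follows from the convergence of Riemann sums.

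Inserting $W$ into all these cores gives a cell of gain at least $(1+\epsilon)^{-6}\Gamma(W)^2$. The supremum of all gains exceeds $1$ and is at least its own square, so it is infinite.
\end{proof}

\begin{proposition}[The basic cell]\label{prop:cell}
For every $\kappa>0$ there are $N\ge2$, $\tau>0$, $r\in(0,1/8)$ with $r^\kappa\le1/(2N)$, points $\mathbf c_1,\dots,\mathbf c_N$ on the axis with $|\mathbf c_j|\le1/4$ and mutual distances greater than $4r$, and a $\tau$-cell $W$ with the following property. For each $j$, $W$ has finitely many disjoint cores of size $r$ and centre $\mathbf c_j$, whose amplitudes satisfy
\begin{equation}\label{eq:gain}
 2\le|A_{ji}|\le\frac1{2r},\qquad\sum_i|A_{ji}|r^4\ge\frac2{Nr}.
\end{equation}
\end{proposition}

\begin{proof}
We first construct a focusing cell. Let $\chi\in C_c^\infty((0,1)\times(-1,1)^2)$ equal $1$ on $[\frac14,\frac34]\times[-\frac12,\frac12]^2$. For $0<\varsigma\le1/2$ put
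\[
 W_\varsigma=c_0\,\chi\,\varsigma^3\bigl(g(x_2/\varsigma)-g(x_1/\varsigma)\bigr).
\]
By \eqref{eq:g}, uniformly in $\varsigma$,
\[
 P=1+\frac{c_0}\varsigma\chi\phi_0(x_1/\varsigma)+O(c_0),\qquad
 Q=1+\frac{c_0}\varsigma\chi\phi_0(x_2/\varsigma)+O(c_0).
\]
Fix $c_0\in(0,1]$ so that $P,Q\ge1/2$. On $(\frac14,\frac34)\times(-\varsigma,\varsigma)^2$ the cell $W_\varsigma$ is a quartic polynomial in $x$, and $P=Q=1+c_0/\varsigma$.

By Lemma~\ref{lem:cores} with $\epsilon=1/2$, there is a $1$-cell with disjoint cores of size $l<1/3$, centred in $3l\mathbb Z\times\{0\}$, such that $l|A_i|\le1$ and $\sum|A_i|l^5\ge64/c_0$. Let $N$ be the number of points of $3l\mathbb Z\cap(-1,1)$. Run the translates of this cell by $(3lj,0)$, $|j|<N$, one after another during $(0,2N)$. Each of the $N$ points is then the centre of exactly one translate of each core.

Insert $W_\varsigma$ into these cores, and rescale space by $1/4$ and time by $4^{-4}$. This gives a $\tau$-cell with $\tau=2N4^{-4}$. Let $\mathbf c_j$ be the rescaled points and $r=\varsigma l/4$. Over each square $\mathbf c_j+(-r,r)^2$, the value $P=Q=A_i(1+c_0/\varsigma)$ is taken on a time interval whose length does not depend on $\varsigma$. These intervals contribute at least
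\[
 \frac1{2N}\cdot\frac{64}{c_0l}\cdot\frac{c_0}{2\varsigma}=\frac4{Nr}
\]
to the time average of $|P|$. For small $\varsigma$, at least half of each interval can be filled with disjoint intervals of length $\tau r^4$. This gives the second part of \eqref{eq:gain}. Also $r|A_{ji}|\le(\varsigma+c_0)/4\le1/2$. As $N$, $l$, and the $A_i$ do not depend on $\varsigma$, the remaining conditions hold once $\varsigma$ is small.
\end{proof}

\subsection{The phase variables}\label{sec:phase}

Fix $\kappa=\nu/100$ and the objects of Proposition~\ref{prop:cell}. We shall choose a small $\alpha\in(0,1/2)$ and then a large $n_0\in\mathbb N$. Constants $c,C$ are independent of both. The symbol $o(1)$ refers to $n_0\to\infty$ at fixed $\alpha$, uniformly in $(t,x)$.

We shift time so that the data are given at $t_0=-1/n_0$ and concentration occurs at $t=0$. Put $I_n=[-1/n,-1/(n+1))$ for $n\ge n_0$. On even functions we use the operator $\mathsf D=(\sin x_2)^{-1}\partial_2$.

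\paragraph{The Cantor set.}
Let $r_j=r^j/100$. For words $\omega$ in the letters $1,\dots,N$ define
\[
 \mathbf x_\emptyset=0,\qquad\mathbf x_{\omega j}=\mathbf x_\omega+r_{|\omega|}\mathbf c_j,\qquad
 S_\omega=\mathbf x_\omega+(-r_{|\omega|},r_{|\omega|})^2 .
\]
Then $S_{\omega j}$ lies in the disc of radius $r_{|\omega|}/2$ about $\mathbf x_\omega$. Let $K_j=\bigcup_{|\omega|=j}S_\omega$ and $K=\bigcap_jK_j$. The set $K$ is compact, and $|K_j|\le Cr_j^{2-\kappa}$. Put
\[
 \mathcal D=\bigl([t_0,0]\times(\R/2\pi\mathbb Z)^2\bigr)\setminus(\{0\}\times K).
\]

For $t\in I_n$ define the local length scale $\ell(t,x)=r_j$, where $j\le n$ is the largest index with $x\in K_j$; set $\ell=r_0$ outside $K_0$. We write $f\in\Sy^\xi$ if
\[
 |\nabla_x^if|\le C_i\,\ell^{\xi-(1+\kappa)i}\qquad\text{for all }i\ge0,
\]
and $f\in o(\Sy^\xi)$ if each $C_i$ is $o(1)$. Exponents add under multiplication. We use three further rules:
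\begin{enumerate}
\item[(S1)] if $f\in\Sy^\xi$ and $\xi\le0$, then $\int_{t_0}^tf\in o(\Sy^\xi)$;
\item[(S2)] if $f\in\Sy^\xi$ is even, then $|\mathsf Df|\le C(C_1+C_2)\ell^{\xi-2-2\kappa}$;
\item[(S3)] if $x\in K_0$ and $\xi>-1$, then $|\int_0^{x_2}\ell(t,x_1,y)^\xi\dd y|\le C|x_2|\ell(t,x)^\xi$.
\end{enumerate}
Rule (S1) holds because $\ell$ is non-increasing in time. If $|x_2|<r\ell(t,x)$, then $\ell$ is constant on the vertical segment from $x$ to the axis, which gives (S2) and (S3). The same argument gives (S2) near $x_2=\pi$. Otherwise (S2) follows from the bound on $\nabla f$, and (S3) follows from $|y|\le\ell(t,x_1,y)\le\ell(t,x)$.

\paragraph{The background.}
Let
\[
 \rho_{\rm b}=\alpha(3\mathrm e^{-t}+\mathrm e^{-4t}\cos x_2)\sin x_1,\qquad
 m_{\rm b}=-\Delta\rho_{\rm b},\qquad
 \theta_{\rm b}=5-(3+\cos x_2)\cos x_1 .
\]
Then $\dt\rho_{\rm b}=\Delta m_{\rm b}$ and $1\le\theta_{\rm b}\le9$. For large $n_0$ we have $4\alpha\le\partial_1m_{\rm b}\le6\alpha$ in $K_0$.

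\paragraph{Nested cells.}
Let $W_*=c_*\chi x_1x_2^4$, where $\chi\in C_c^\infty((0,\tau)\times(-1,1)^2)$ equals $1$ near the \emph{active part} $[\frac\tau4,\frac{3\tau}4]\times[-\frac34,\frac34]^2$. We fix $c_*>0$ so small that $P,Q\ge1/2$.

For $n\ge n_0$ let $k=k(n)=\lfloor\sqrt n\rfloor$. For each word with $|\omega|=k$, fill at least half of $I_n\times S_\omega$ with disjoint boxes of size $r_k$. We call these the \emph{outer boxes}; in them $\ell\le r_k=o(1)$. In each outer box place a copy of $W$ whose amplitude $A_*$ is the value of $\partial_1m_{\rm b}$ at the midpoint. Insert $W$ into the cores \eqref{eq:gain} of this copy, and repeat until the cores have size $r_n$. Into these last cores insert $W_*$, and call its copies \emph{pumps}.

Let $\WW$ be the sum of all copies for all $n$, and define
\[
 \eta=t,\qquad\rho=\rho_{\rm b}+\partial_1\WW,\qquad m=-\Delta\rho,\qquad
 J=\nabla m+(\dt\WW+\Delta^2\WW,\,0),\qquad p=4\rho^3 .
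\]
Then $\dt\rho=\diver J$. These functions are smooth on $\mathcal D$, since the outer boxes accumulate only at $\{0\}\times K$.

By \eqref{eq:gain}, a copy of size $r_j$ has an amplitude with $\alpha\le|A|\le C2^{k-j}r_k/r_j$. It is supported where $\ell\le r_j$. Summation over $j$ gives
\begin{equation}\label{eq:rho}
 \norm{\rho(t)-\rho_{\rm b}(t)}_{C^2}=o(1),\qquad p,\nabla p\in\Sy^0,\qquad J\in\Sy^{-1},\qquad|\nabla p|+|\mathsf Dp|\le C\alpha^3 .
\end{equation}
In an outer box put $\mathsf P=A_*-\partial_1^2\Delta\WW$. There
\begin{equation}\label{eq:sigma}
 J=\nabla m+((\sigma-1)\mathsf P,0),\qquad\partial_1m=\mathsf P+o(1),\qquad
 |\mathsf P|\ge c\alpha\ \text{ where }\sigma\ne1 .
\end{equation}
Here $\sigma$ is smooth and $c\le\sigma\le C$, because at each point it is the ratio $Q/P$ of the innermost copy only.

In a core, $\partial_1\partial_2\Delta W$ is constant and odd in $x_2$, hence zero. So the larger copies do not contribute to $\partial_2m$ in a pump. In the active part of a pump of amplitude $A$ we therefore have
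\begin{equation}\label{eq:pump}
 \partial_1m=A+o(1),\qquad\partial_2m=\partial_2m_{\rm b}-24c_*Ax_2/r_n .
\end{equation}
Finally, \eqref{eq:gain} shows that for $|\omega|=n$ the pumps in $I_n\times S_\omega$ satisfy
\begin{equation}\label{eq:supply}
 \Sigma_\omega:=\sum|A|r_n^4\ge c\,\alpha\,n^{-2}\Bigl(\frac2{Nr}\Bigr)^{n-k}.
\end{equation}

\subsection{The inverse temperature}\label{sec:temp}

We first prescribe the transport of energy and then correct for heat conduction.

Let $\phi\ge0$ be smooth, radial, non-increasing, and supported in $\{|x|<2/3\}$, with $\int\phi\dx=1$ and $\partial_{|x|}\phi\le-c|x|$ for $|x|\le1/2$. For $|\omega|=n$ put $\phi_\omega=r_n^{-2}\phi((x-\mathbf x_\omega)/r_n)$.

If $n<n_0$, let $\chi_\omega\equiv1$. If $n\ge n_0$, let $\chi_\omega(t)$ increase smoothly from $0$ to $1$, with $\chi_\omega'$ supported in the active times of the pumps in $I_n\times S_\omega$, and $\chi_\omega'\le C|A|/\Sigma_\omega$ in a pump of amplitude $A$. Let $\omega^-$ be $\omega$ without its last letter, with $\chi_{\emptyset^-}\equiv1$. With $\mathfrak m_n=1+2^{-n}$, define
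\[
 U=\sum_{n\ge0}\sum_{|\omega|=n}N^{-n}\bigl(\mathfrak m_n\chi_{\omega^-}-\mathfrak m_{n+1}\chi_\omega\bigr)\phi_\omega,
 \qquad u_*=\beta(\theta_{\rm b})+U .
\]
Thus, during $I_n$, the energy $\mathfrak m_{n+1}$ passes from generation $n$ to generation $n+1$.

Choose $X\in C_c^\infty((-\frac34,\frac34)^2;\R^2)$, with $X_1$ even and $X_2$ odd, such that
\[
 \diver X=\frac1{Nr^2}\sum_j\phi\Bigl(\frac{\cdot-\mathbf c_j}r\Bigr)-\phi .
\]
This is possible because the right-hand side is even and has mean zero. Then $\dt u_*=\diver f$, where for $t\in I_n$
\[
 f=\sum_{|\omega|=n}\chi_\omega'\,\mathfrak m_{n+1}N^{-n}r_n^{-1}X\bigl((x-\mathbf x_\omega)/r_n\bigr).
\]
The flux $f$ is supported in the active parts of the pumps, where $\ell=r_n$. Fix $\delta_0\in(0,\nu/2]$ with $r^{\delta_0}\ge2/3$. By \eqref{eq:supply} and $k\le\sqrt n$,
\begin{equation}\label{eq:f}
 |f_1|+r_n\Bigl|\frac{f_2}{\sin x_2}\Bigr|\le\frac{Cn^2}{\alpha\,2^n}\Bigl(\frac2{Nr}\Bigr)^k|A|\le o(1)\,\ell^{\delta_0}|A| .
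\end{equation}
So the required energy flux is much smaller than the force \eqref{eq:pump}. This is the purpose of the cells.

\begin{lemma}[Correction for conduction]\label{lem:theta}
For large $n_0$ there are positive even functions $\theta,\tilde\theta\in C^\infty(\mathcal D)$ such that
\begin{equation}\label{eq:theta}
 \dt\beta(\theta)=\diver(f-\nabla\tilde\theta)+\nabla p\cdot J-4t^3,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] $\theta\in\Sy^{2\nu-\kappa}$, $\theta\ge c\ell^{2\nu}$, and $\theta-\tilde\theta\in o(\Sy^{2+2\nu-2\kappa})$.
\item[(b)] $\theta\le\theta_{\rm b}+o(1)$. Outside $K_0$, the difference $\theta-\theta_{\rm b}$ and its images under $\partial_1$ and $\mathsf D$ are $o(1)$.
\item[(c)] In $K_0$ we have $\mathsf D\theta\ge c\ell^{2\nu-2+\kappa}$ and $|\partial_1\theta|\le2\mathsf D\theta$.
\item[(d)] As $t\uparrow0$, $\beta(\theta(t))\dx$ converges weak-star to the sum of an integrable function and a probability measure on $K$.
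\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in I_n$. The coefficient of $\phi_\omega$ in $U$, with $|\omega|=j$, lies in $[0,2]$ and vanishes for $j>n+1$. For $j\le n$ it is at least $\frac12(2N)^{-j}\ge cr_j^\kappa$. Hence $|\nabla^iu_*|\le C_i\ell^{-2-i}$.

If $\ell(t,x)=r_j$ with $j\ge1$, then $x$ is within $r_{j-1}/2$ of some $\mathbf x_\omega$ with $|\omega|=j-1$. That bump alone gives $U\ge c\ell^{\kappa-2}$ and $-\mathsf DU\ge c\ell^{\kappa-4}$. In $K_0$, each of the functions $y=\phi_\omega$ and $y=\beta(\theta_{\rm b})$ satisfies $|\partial_1y|\le-\mathsf Dy$, and $-\mathsf D\beta(\theta_{\rm b})\ge c$. Therefore
\begin{equation}\label{eq:ustar}
 -\mathsf Du_*\ge c\ell^{\kappa-4},\qquad|\partial_1u_*|\le-\mathsf Du_*\qquad\text{in }K_0 .
\end{equation}

Let $\vartheta=\beta^{-1}$. For $u\ge\beta(10)$ we have $|\vartheta^{(i)}(u)|\le C_i(1+|u|)^{-\nu-i}$, with matching lower bounds for $i=0,1$. Suppose that $u=u_*+y$ with $y\in o(\Sy^{\nu-2})$. Then
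\[
 u\ge\beta(\theta_{\rm b})-o(1),\qquad c\ell^{\kappa-2}\le1+|u|\le C\ell^{-2},\qquad
 |\nabla^iu|\le C_i(1+|u|)\ell^{-(1+\kappa)i}.
\]
The chain rule gives
\begin{equation}\label{eq:comp}
 \vartheta(u)\in\Sy^{2\nu-\kappa},\quad\vartheta'(u)\in\Sy^{2+2\nu-2\kappa},\quad
 \vartheta(u)\ge c\ell^{2\nu},\quad-\vartheta'(u)\ge c\ell^{2+2\nu}.
\end{equation}

Starting from $y_0=0$, define
\[
 \theta_i=\vartheta(u_*+y_i),\qquad
 y_{i+1}=\int_{t_0}^t\bigl(\nabla p\cdot J-4t'^3-\Delta\theta_i\bigr)\dd t' .
\]
By \eqref{eq:rho}, \eqref{eq:comp}, and (S1), each $y_i$ lies in $o(\Sy^{\nu-2})$. If $y_{i+1}-y_i\in o(\Sy^\xi)$, then $\theta_{i+1}-\theta_i\in o(\Sy^{\xi+2+2\nu-2\kappa})$. As $2\nu-4\kappa\ge\nu$, it follows that $y_{i+2}-y_{i+1}\in o(\Sy^{\min\{0,\xi+\nu\}})$. For $i=\lceil2/\nu\rceil$ we thus have $y_{i+1}-y_i\in o(\Sy^0)$.

Set $\theta=\theta_{i+1}$ and $\tilde\theta=\theta_i$. Only finitely many iterations are used, so both are smooth on $\mathcal D$. Equation \eqref{eq:theta}, (a), and (b) follow directly. By (S2),
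\[
 |\partial_1y_{i+1}|+|\mathsf Dy_{i+1}|\le o(1)\ell^{\nu-4-2\kappa}\le o(1)\ell^{\kappa-4},
\]
so (c) follows from \eqref{eq:ustar} and \eqref{eq:comp}.

For (d), let $t\in I_n$. The generations below $n$ in $U$ increase to an integrable function as $n\to\infty$. Generations $n$ and $n+1$ give each $S_\omega$, $|\omega|=n$, the mass $N^{-n}\mathfrak m_n$, so they converge to the uniform probability measure on $K$. Finally, $y_{i+1}(t)$ converges in $L^1$ by dominated convergence, since $\sum_jr_j^{\nu-2}|K_j|<\infty$.
\end{proof}

\subsection{Fluxes and forces}\label{sec:flux}

The chemical potential is $\mu_\rho=m+\theta p$. We work with the force
\[
 G=\nabla\mu_\rho-p\nabla\theta=\nabla m+\theta\nabla p .
\]
Inside the cells $G_1$ changes sign, so small horizontal errors cannot be absorbed into the mobility there. We turn them into vertical errors by adding divergence-free fields.

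Fix an even cut-off in $C_c^\infty((0,\tau)\times(-1,1)^2)$ that equals $1$ near $\supp W$, and let $\zeta$ be the sum of its rescalings to the outer boxes. The cores \eqref{eq:gain} lie in $\supp W$, so $\zeta=1$ near $\supp\WW$. Put
\[
 \Phi_1=\zeta\int_0^{x_2}\theta\,\partial_1p\dd y,\qquad
 \Phi_2=\zeta\int_0^{x_2}\bigl(p\,\theta\,\partial_1p+\partial_1(\tilde\theta-\theta)\bigr)\dd y .
\]
Both integrands lie in $\Sy^{2\nu-\kappa}$, and $(|x_2|+\ell)|\nabla\zeta|\le C$. By (S3),
\begin{equation}\label{eq:Phi}
 |\partial_2\Phi_i|\le C\ell^{2\nu-\kappa},\qquad|\partial_1\Phi_i/\sin x_2|\le C\ell^{2\nu-1-2\kappa}.
\end{equation}
With $\nabla^\perp=(\partial_2,-\partial_1)$ define
\[
 \JJ_\rho=J+\nabla^\perp\Phi_1,\qquad\JJ_e=f-\nabla\tilde\theta+pJ+\nabla^\perp\Phi_2,\qquad H=\JJ_e-p\JJ_\rho .
\]
Since $e=\beta(\theta)+\rho^4+t^4$, equation \eqref{eq:theta} gives
\begin{equation}\label{eq:balance}
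 \dt\rho=\diver\JJ_\rho,\qquad\dt e=\diver\JJ_e .
\end{equation}

\begin{lemma}[Onsager relation]\label{lem:M}
For small $\alpha$ and large $n_0$ there is a symmetric, even $2d\times2d$ matrix field $\mathbf M\in C^\infty(\mathcal D)$ such that $(\JJ_\rho,H)=\mathbf M(G,-\nabla\theta)$ and
\[
 cI\le\mathbf M\le CI,\qquad|\mathbf M_{12}|\le C\theta^{\delta_0/2},\qquad
 |\mathbf M_{12}|\le C\theta^{1/2}\ \text{ at }t=0 .
\]
Here $\mathbf M_{12}$ is the off-diagonal $d\times d$ block.
\end{lemma}

\begin{proof}
In the outer boxes $\theta=o(1)$, so $G_1=\mathsf P+o(1)$. Put $\tilde\sigma=1+(\sigma-1)\mathsf P/G_1$ where $\sigma\ne1$, and $\tilde\sigma=1$ elsewhere. By \eqref{eq:sigma}, $\tilde\sigma$ is smooth and $c\le\tilde\sigma\le C$. Define the forces and errors
\begin{align*}
 Z^1&=(G_1,-\partial_1\theta),&E^1&=(\JJ_{\rho,1},H_1)-\diag(\tilde\sigma,1)Z^1,\\
 Z^2&=(G_2,-\partial_2\theta)/\sin x_2,&E^2&=(\JJ_{\rho,2},H_2)/\sin x_2-Z^2 .
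\end{align*}
All four are smooth and even. Explicitly,
\begin{align*}
 E^1&=\bigl(\partial_2\Phi_1-\theta\partial_1p,\ \ f_1+\partial_1(\theta-\tilde\theta)+\partial_2\Phi_2-p\,\partial_2\Phi_1\bigr),\\
 E^2&=\Bigl(-\theta\,\mathsf Dp-\frac{\partial_1\Phi_1}{\sin x_2},\ \ \mathsf D(\theta-\tilde\theta)+\frac{f_2-\partial_1\Phi_2+p\,\partial_1\Phi_1}{\sin x_2}\Bigr).
\end{align*}
We claim that
\begin{equation}\label{eq:errors}
 |E^i|\le(C\alpha^2+o(1))\,\ell^{\delta_0}|Z^i|,
\end{equation}
and that outside the outer boxes this holds with $\nu$ in place of $\delta_0$.

On $\supp f$, \eqref{eq:pump} gives $|Z^1|\ge|A|/2$ and $|Z^2|\ge c|A|/r_n$. So \eqref{eq:f} handles the terms containing $f$. For the other terms, note that outside $K_0$, up to errors $O(\alpha^3)+o(1)$,
\[
 Z^1=\bigl(\alpha(3+2\cos x_2)\cos x_1,\,-(3+\cos x_2)\sin x_1\bigr),\qquad
 Z^2=(-2\alpha\sin x_1,\,-\cos x_1).
\]
Both have length at least $\alpha/2$ there.

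The remaining terms of $E^1$ cancel exactly near $\supp\WW$, by the choice of $\Phi_1$ and $\Phi_2$. Off $\supp\WW$ we have $|Z^1|\ge\alpha/2$, also in $K_0$, where $\partial_1m_{\rm b}\ge4\alpha$. There these terms are at most $(C\alpha^3+o(1))\ell^\nu$, by \eqref{eq:rho}, \eqref{eq:Phi}, and Lemma~\ref{lem:theta}(a).

Outside $K_0$ we have $|E^2|\le C\alpha^3+o(1)$ and $\ell=r_0$. In $K_0$ we use $|Z^2|\ge\mathsf D\theta\ge c\ell^{2\nu-2+\kappa}$. Relative to $|Z^2|$, the terms $\theta\,\mathsf Dp$, $\mathsf D(\theta-\tilde\theta)$, and $\partial_1\Phi_i/\sin x_2$ are at most
\[
 C\alpha^3\ell^{2-2\kappa},\qquad o(1)\,\ell^{2-5\kappa},\qquad C\ell^{1-3\kappa},
\]
respectively. The last occurs only in the outer boxes, where $\ell=o(1)$. This proves the claim. It also shows that $Z^2$ never vanishes and that $E^1=0$ near the zeros of $Z^1$.

For $Z\neq0$ the symmetric matrix
\[
 \mathsf S(Z,E)=\frac{E\otimes Z+Z\otimes E}{|Z|^2}-\frac{(E\cdot Z)\,Z\otimes Z}{|Z|^4}
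\]
maps $Z$ to $E$ and has norm at most $3|E|/|Z|$. Set $\mathsf S(0,0)=0$. Let $\mathbf M$ act as $\diag(\tilde\sigma,1)+\mathsf S(Z^1,E^1)$ on the pair of first components, as $I+\mathsf S(Z^2,E^2)$ on the pair of second components, and as the identity on the third components if $d=3$. The stated bounds follow from \eqref{eq:errors} and $\ell^\nu\le C\theta^{1/2}$. For the bound at $t=0$, note that each point $(0,x)$ with $x\notin K$ has a neighbourhood meeting no outer box.
\end{proof}

\subsection{The mobility as a function of the state}\label{sec:mobility}

Smooth even functions of $x_2$ are smooth functions of $y=\cos x_2\in[-1,1]$ by \cite{Whitney}, and $\partial_y=-\mathsf D$. Let $\mathcal D'$ be the image of $\mathcal D$ in the variables $(t,x_1,y)$.

\begin{lemma}[Embedding]\label{lem:embed}
For large $n_0$, the map $\Xi=(\rho,\eta,\theta):\mathcal D'\to\R^2\times(0,\infty)$ is proper and injective, and its Jacobian does not vanish.
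\end{lemma}

\begin{proof}
The map is proper because $\theta\le C\ell^\nu\to0$ as $(t,x)$ approaches $\{0\}\times K$. Since $\eta=t$, it remains to consider $(\rho,\theta)$ at a fixed time.

Outside $K_0$ this map is, up to $o(1)$ in $C^1$,
\[
 (x_1,y)\longmapsto\bigl(\alpha(3+y)\sin x_1,\ 5-(3+y)\cos x_1\bigr),
\]
which embeds the cylinder as an annulus. In $K_0$, \eqref{eq:rho} gives $\partial_1\rho\ge3\alpha$ and $|\mathsf D\rho|\le\alpha$. By Lemma~\ref{lem:theta}(c),
\[
 \partial_1\rho\,\mathsf D\theta-\mathsf D\rho\,\partial_1\theta\ge\alpha\,\mathsf D\theta>0\qquad\text{in }K_0 .
\]
So the Jacobian vanishes nowhere.

The set $\{|\rho|\ge\alpha\}$ lies in $\{|\sin x_1|\ge1/5\}$, which does not meet $K_0$. There the map is a $C^1$-small perturbation of an embedding, hence injective. For $|\rho_1|\le\alpha$, the level set $\{\rho=\rho_1\}$ consists of two graphs over $y$, by \eqref{eq:rho}. On one of them $\cos x_1>4/5$, and on the other $\cos x_1<-4/5$. By Lemma~\ref{lem:theta}(b), $\theta<4$ on the first and $\theta>6$ on the second. Along each graph $\theta$ is strictly monotone, since the Jacobian does not vanish. At $t=0$, removing $K$ deletes at most an endpoint of a graph. This proves injectivity.
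\end{proof}

The image of $\Xi$ is thus closed in $\R^2\times(0,\infty)$, and $\mathbf M\circ\Xi^{-1}$ has a smooth symmetric extension near each point of it. On small enough neighbourhoods, these extensions satisfy
\begin{equation}\label{eq:Lt}
 cI\le\tilde\LL\le CI,\qquad|\tilde\LL_{12}|\le C\theta^{\delta_0/2},\qquad
 |\tilde\LL_{12}|\le C\theta^{1/2}\ \text{ if }\eta\ge0,
\end{equation}
with common constants. The identity matrix satisfies \eqref{eq:Lt} on the complement of the image. The conditions are convex, so a partition of unity gives $\tilde\LL\in C^\infty(\R^2\times(0,\infty))$ with \eqref{eq:Lt} and $\tilde\LL\circ\Xi=\mathbf M$.

Let $b\in C_c^\infty(\R)$ equal $4\rho^3$ on the range of $\rho$. Let $\chi_0(\eta,\theta)$ be a cut-off that equals $1$ on $\{|\eta|\le1/n_0,\ \theta\le10\}$ and vanishes outside $\{|\eta|\le2/n_0,\ \theta\le11\}$. Put $\mathsf k=\chi_0\,(\eta-4\theta\eta^3)$. For large $n_0$ we have $|\mathsf k|\le2\min\{|\eta|,2/n_0\}$. Define
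\[
 \begin{pmatrix}\LL_{11}&\LL_{12}\\\LL_{12}^\top&\LL_{22}\end{pmatrix}
 =\begin{pmatrix}I&0\\bI&I\end{pmatrix}\tilde\LL\begin{pmatrix}I&bI\\0&I\end{pmatrix},
 \qquad\LL_{13}=\LL_{23}=0,\qquad\LL_{33}=\frac1{1+\mathsf k}.
\]
This mobility is smooth and satisfies Assumption~\ref{ass:L}. Since $\LL_{12}-b\LL_{11}=\tilde\LL_{12}$, it satisfies $(\mathrm T_{\delta_0/2})$ everywhere and $(\mathrm T_{1/2})$ on $\{\eta\ge0\}$.

Along our functions $\mu_\eta=-(1+t-4\theta t^3)$, so $-\LL_{33}\mu_\eta=1=\dt\eta$. Together with \eqref{eq:balance} and Lemma~\ref{lem:M}, this shows that $(\rho,\eta,\theta)$ is a smooth solution of \eqref{eq:system} on $[t_0,0)\times\Omega$.

\subsection{Persistence of the defect and proof of the main theorem}\label{sec:persist}

We use maximal regularity for the heat equation on the torus \cite{HiP}. For $1<p<\infty$ and $T\le1$, the map $\mathcal M:g\mapsto\dt y$, where $\dt y-\Delta y=g$ and $y(0)=0$, is bounded on $L^2(0,T;L^p)$ uniformly in $T$. We take $n_0$ so large that $\norm{\mathcal M}\sup|\mathsf k|\le1/2$ for $p=2$ and $p=3$.

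\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take the mobility just constructed and the values of the smooth solution at $t_0$ as data, so that $T_*=1/n_0$. We keep the shifted time. If $d=3$, we replace $K$ and $K_n$ by their products with the circle.

From now on $(z,\mu,\theta,\lambda)$ denotes an arbitrary solution with these data. Suppose, for a contradiction, that $\lambda=0$ on $(0,T)$ for some $T\in(0,1]$. By Theorem~\ref{thm:wsu}, the solution equals the smooth one on $[t_0,0)$. Continuity in time and Lemma~\ref{lem:theta}(d) give
\begin{equation}\label{eq:time0}
 \eta(0)=0,\qquad\EE_0(K)>0,\qquad\EE_0\text{ has an integrable density on }\Omega\setminus K .
\end{equation}

\emph{Step 1: $\eta\ge0$ on $(0,T)$.} We have $\dt\eta\in L^2L^2$ and
\[
 \dt\eta-\Delta\eta=g-\mathsf k\,\dt\eta,\qquad g=1+\eta-4\theta\eta^3 .
\]
The coefficient $\mathsf k$ vanishes where $|\eta|\ge1$. Testing with $\min\{\eta+1,0\}$ and with $(\eta+1-2\mathrm e^t)^+$, and using Gronwall's lemma, we obtain $-1\le\eta\le2\mathrm e^t-1$. Hence $g\in L^2L^3$.

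The equation $\dt\eta=\mathcal M(g-\mathsf k\,\dt\eta)$ has a unique solution in $L^2L^2$, given by a Neumann series. That series also converges in $L^2L^3$, so $\dt\eta\in L^2L^3$. Testing with $\min\{\eta,0\}$ and using $|\mathsf k|\le2|\eta|$ now gives
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\norm{\eta^-}_2^2+\norm{\nabla\eta^-}_2^2
 \le\norm{\eta^-}_2^2+2\norm{\dt\eta}_3\norm{\eta^-}_2\norm{\eta^-}_6 .
\]
By Sobolev's inequality and Gronwall's lemma, $\eta^-=0$. Thus $(\mathrm T_{1/2})$ holds along the solution on $(0,T)$.

\emph{Step 2: little energy lies near $K$.} Choose $\varphi_j\in C^\infty(\Omega;[0,1])$ equal to $1$ on $K_j\setminus K_{j+1}$, supported in $K_{j-1}\setminus\overline{K_{j+2}}$, and with $|\nabla\varphi_j|\le C/r_j$. These supports have bounded overlap. With $M_j=r_j^{-3/2}$, the bound $|K_{j-1}|\le Cr_j^{2-\kappa}$ gives
\begin{multline*}
 M_j|K_j|+M_j^{-1/10}+M_j^{-\nu}\norm{\nabla\varphi_j}_2^2+M_j^{-3/4}\norm{\nabla\varphi_j}_\infty\\
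 \le C\bigl(r_j^{1/2-\kappa}+r_j^{3/20}+r_j^{3\nu/2-\kappa}+r_j^{1/8}\bigr)\le Cr_j^{\nu/8}.
\end{multline*}
By Step~1 and \eqref{eq:time0}, Lemma~\ref{lem:renorm} applies on $(0,T)$ with $\varphi_j$ and $M_j$. We use $v^+\le C(\Psi_{M_j}(v)+M_j)$ and sum over $j\ge n$. Since $|K|=0$, for large $n$ and a.e.\ $t\in(0,T)$ we obtain
\[
 \int_{K_n}v(t)^+\dx\le C\int_{K_{n-1}\setminus K}v(0)^+\dx+C\int_0^T\!\!\int_{K_{n-1}}|Z|^2+Cr_n^{\nu/8}.
\]
The right-hand side is independent of $t$ and tends to zero as $n\to\infty$. Since $e\le v+C$, there are numbers $\epsilon_n\to0$ such that $\int_{K_n}e(t)^+\dx\le\epsilon_n$ for a.e.\ $t\in(0,T)$.

\emph{Step 3: conclusion.} Let $\zeta_n\in C_c(K_n;[0,1])$ equal $1$ on $K$. As $\lambda=0$ on $(0,T)$, we have $\langle\EE_t,\zeta_n\rangle\le\epsilon_n$ for a.e.\ $t\in(0,T)$. Weak-star continuity gives the same bound at $t=0$. Letting $n\to\infty$ yields $\EE_0(K)\le0$, which contradicts \eqref{eq:time0}.
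\end{proof}

\section{Summary and Outlook}

The two special features of the existence theorem in \cite{BF} play different roles. The regularising terms in the free energy can be dropped, as can the $H^1$ regularity of $\theta_0$. The defect measure cannot: in two and three dimensions it may be forced by smooth data, however large $q$ is. It can be avoided under the structural conditions of Theorem~\ref{thm:existence}.

Some questions are not settled here. The counterexample uses one pair of potentials, and we have no uniform bound on the derivatives of its mobility as $\theta\downarrow0$. It therefore does not decide the case of globally Lipschitz mobilities. We do not know the smallest exponent $\delta$ for which $(\mathrm T_\delta)$ guarantees a defect-free solution, nor whether the additional hypotheses in Theorem~\ref{thm:existence}(ii) are needed for anisotropic constant mobilities. In one dimension, defect-free existence for general mobilities remains open when $\eps_q=0$ or $q<2$.

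\end{document}
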